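\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\qq}{{\mathfrak q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

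\begin{document}

\title{The Limits of the Elliptic Curve Method for Defining $\Z$ in Infinite Extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Z$ has no Diophantine definition over the ring of all algebraic integers, even if some of the variables may range over a finite rank subgroup of a semiabelian variety. Among the rings cut out by splitting and integrality conditions, we determine exactly those over which a Mordell--Weil group suffices to define $\Z$. Assuming two unproved hypotheses, we construct an algebraic field over which a given elliptic curve of positive rank acquires no new points, while $\Z$ is not Diophantine over its ring of integers.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matiyasevich, no algorithm decides whether a polynomial equation has a solution in $\Z$. The usual way to carry this negative answer to Hilbert's Tenth Problem over to another ring of characteristic $0$ is to show that $\Z$ is Diophantine there, in the following sense.

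\begin{definition}
A subset $D$ of a ring $R$ is \emph{Diophantine over $R$} if it is the set of first coordinates of the solutions in $R^n$ of a finite system of polynomial equations with coefficients in $R$.
\end{definition}

For rings of integers of number fields this has been done by Koymans and Pagano \cite{KP} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. Both proofs produce abelian varieties of positive rank whose rank does not grow in a given extension. That such varieties yield Diophantine definitions was discovered by Denef \cite{Den} and developed by Poonen \cite{Po} and others.

Denef's idea also applies to some infinite extensions. Shlapentokh \cite{Sh} proved that $\Z$ is Diophantine over the integers of a totally real field $K$ as soon as some elliptic curve has an infinite, finitely generated group of points over a finite extension of $K$. She treated quadratic extensions of $K$ as well, and also larger subrings, under assumptions on the inverted primes. Mazur, Rubin and Shlapentokh gave the method its present form.

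\begin{theorem}[\cite{MRS24}; see also {\cite[Theorem 5.2]{MRS26}}]
\label{thm:MRS}
Let $F$ be a number field, $K$ an algebraic extension of $F$, and $A$ an abelian variety over $F$ with $A(F)$ infinite and $A(K)/A(F)$ torsion. If $K$ is a number field, a totally real field, or a quadratic extension of a totally real field, then $O_F$ is Diophantine over $O_K$.
\end{theorem}

All of these proofs have two parts. The abelian variety forces an element to be congruent to an element of $F$ modulo a large ideal. A bound on the conjugates of the element then turns the congruence into an equality. The restrictions on $K$ come from the second part alone, and the problem of bounds is already singled out in \cite{Sh}. For first-order definitions the bounds can be avoided (see \cite{Sh18}). So one is led to ask whether stability of the rank always makes $\Z$ Diophantine, with no assumption on $K$.

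In this paper we show that bounds cannot be dispensed with. Suppose that the correctness of a Diophantine definition depends only on divisibility among algebraic integers and on the fact that certain points lie in $A(F)$. Then the definition remains correct when these points range over $A(F)$ and all the other variables range over the ring $\Zb$ of all algebraic integers. We prove that no such definition of $\Z$ exists. The same holds if bounds are available at all the relevant places but one, and it holds for norm equations as well as for abelian varieties. We then deduce, from two hypotheses, that the question above has a negative answer.

We fall short of an unconditional answer: our unconditional theorems concern rings with an added predicate, and the construction of a field rests on hypotheses that we cannot prove. We also prove nothing about the decidability of Hilbert's Tenth Problem over these rings.

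The closest earlier results concern fields. Fehm \cite{Fe} showed that an infinite Diophantine subset of a perfect ample field lies in no proper subfield. Pillay \cite{Pi} deduced from the Mordell--Lang theorem that an algebraically closed field of characteristic $0$ with a predicate for a finite rank group is stable, and so does not define $\Z$. The second argument has no analogue for rings, since $\Zb$ with a predicate for a Mordell--Weil group \emph{does} define $\Z$, using a single universal quantifier (see Section \ref{sec:examples}). We use instead the local-global principle of Rumely \cite{Ru} and Moret-Bailly \cite{MB}, followed by an argument with invariant differential forms in the style of Ax \cite{Ax}.

\section{Definitions, Known Results and the Statements of the Main Theorems}

All algebraic fields are subfields of a fixed $\Qb$. An abelian group $\Gamma$ has \emph{finite rank} if $\Gamma\otimes\Q$ has finite dimension.

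\begin{definition}
\label{def:gamma}
Let $K\subseteq\Qb$ be a field and $R$ a subring of $K$. Let $G$ be a semiabelian variety over $K$, and let $\Gamma\subseteq G(K)$ be a subgroup of finite rank. A set $D\subseteq R$ is \emph{$\Gamma$-Diophantine over $R$} if there is a constructible set $Z\subseteq\A^n\times G^k$, defined over $K$, such that
\[
D=\{w_1 : w=(w_1,\ldots,w_n)\in R^n,\ \gamma\in\Gamma^k,\ (w,\gamma)\in Z\}.
\]
\end{definition}

Thus equations and inequations are both allowed, and they may involve the coordinates of points of $\Gamma$. Every Diophantine set is $\Gamma$-Diophantine. Taking products lets us use several groups at once, and restriction of scalars lets us use points over a finite extension of $K$.

\begin{notationassumption}
\label{not:rings}
The rings in the first two main theorems are described as follows.
\begin{itemize}
\item $F$ is a number field, and $\calW_\infty$ is the set of its archimedean places.
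\item $\calS$ is a finite, possibly empty, set of real or finite places of $F$.
\item $F^{\calS}$ is the largest algebraic extension of $F$ in which every place of $\calS$ splits completely.
\item $\calW$ is any set of finite places of $F$.
\item $R_{\calS,\calW}$ is the ring of elements of $F^{\calS}$ that are integral at all finite places not above $\calW$.
\end{itemize}
For example, $R_{\emptyset,\emptyset}=\Zb$.
\end{notationassumption}

We use two deep theorems. The first is the Mordell--Lang theorem, due to Faltings, Vojta and McQuillan.

\begin{theorem}[\cite{Mc}]
\label{thm:ML}
Let $G$ be a semiabelian variety over $\Qb$ and $\Gamma\subseteq G(\Qb)$ a subgroup of finite rank. An irreducible closed subvariety of $G$ in which the points of $\Gamma$ are Zariski dense is a translate of a semiabelian subvariety.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]
\label{thm:MB}
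Let $L$ be a number field and $B$ a nonempty open subscheme of $\Spec O_L$. Let $X$ be an irreducible scheme, separated, of finite type and surjective over $B$, with $X_L$ geometrically irreducible. Let $\Sigma$ be a finite set of places of $L$ outside $B$, and assume that some place of $L$ belongs neither to $B$ nor to $\Sigma$. For $v\in\Sigma$ let $N_v/L_v$ be a finite Galois extension, and let $U_v\subseteq X(N_v)$ be a nonempty, open, Galois-invariant set of smooth points.

Then $X$ has a point $P$ with values in the integral closure of $B$ in a finite extension $L'$ of $L$, with the following property. For each $v\in\Sigma$, every $L$-embedding of $L'$ into an algebraic closure of $N_v$ has image in $N_v$ and sends $P$ into $U_v$.
\end{theorem}

The next two statements, about an elliptic curve $E$ over $F$, are assumed in Main Theorem C and nowhere else.

\begin{hypothesis}
\label{hyp:rank}
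Let $L\supseteq F$ be a number field. Let $Y\subseteq\A^n$ be a smooth, geometrically irreducible, locally closed subvariety over $L$ which contains a point of $O_L^n$ and on which the first coordinate is not constant. Suppose that every $L$-morphism $Y\to E$ is constant. Then $Y$ contains a point $w\in\Zb^n$ with $w_1\notin L$ and $E(L(w))=E(L)$.
\end{hypothesis}

\begin{hypothesis}
\label{hyp:jump}
Let $B$ be an irreducible variety over $\Qb$ with a dominant quasi-finite morphism $B\to E^k$, and let $\calA$ be an abelian scheme over $B$. Consider the points $b\in B(\Qb)$ above $E(F)^k$ at which the rank of $\Hom(\calA_b,E)$ exceeds its value at the geometric generic point. These points are not Zariski dense in $B$.
\end{hypothesis}

\begin{remark}
Without the condition $E(L(w))=E(L)$, Hypothesis \ref{hyp:rank} follows from Lemma \ref{le:large} below. It expresses the expectation, in the spirit of \cite{MR}, that $E$ does not gain points in every one of the resulting fields unless there is a geometric reason. Hypothesis \ref{hyp:jump} is a statement on unlikely intersections, of Zilber--Pink type.
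\end{remark}

\subsection*{Main Theorem A}
Suppose that some place of $\calW\cup\calW_\infty$ is not in $\calS$. Let $G$ be a semiabelian variety over $F^{\calS}$, let $\Gamma\subseteq G(F^{\calS})$ have finite rank, and let $D$ be $\Gamma$-Diophantine over $R_{\calS,\calW}$. Then either $D$ contains numbers of arbitrarily large degree, or for every $\varepsilon>0$
\[
\#\{x\in D\cap\Z : |x|\le N\}=O(N^{\varepsilon}).
\]
In particular, $\Z$ is not $\Gamma$-Diophantine over $R_{\calS,\calW}$. This applies to $\Zb$. (See Theorem \ref{thm:A}.)

\subsection*{Main Theorem B}
Let $E$ be an elliptic curve of positive rank over $F$. Then $\Z$ is $E(F)$-Diophantine over $R_{\calS,\calW}$ if and only if $\calW\cup\calW_\infty\subseteq\calS$. (See Theorem \ref{thm:B}.)

\subsection*{Main Theorem C}
Let $E$ be an elliptic curve of positive rank over $F$ for which Hypotheses \ref{hyp:rank} and \ref{hyp:jump} hold. Then there is an algebraic extension $K$ of $F$ with $E(K)=E(F)$ such that neither $\Z$ nor $O_F$ is Diophantine over $O_K$. (See Theorem \ref{thm:C}.)

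\section{Algebraic Functions on Groups of Finite Rank}
\label{sec:thin}

In this section we show that the values of finitely many algebraic functions at the points of a finite rank group include very few integers. An ultrapower is convenient here, because it keeps track of all the necessary Zariski closures at once.

\begin{notationassumption}
The following notation is used from now on.
\begin{itemize}
\item Fix a nonprincipal ultrafilter on $\Z_{>0}$. ``Almost all $i$'' refers to this ultrafilter, and $X^*$ denotes the ultrapower of a set $X$.
\item $\Omega=\Qb^*$ is the ultrapower of $\Qb$. It contains $\Qb$ diagonally.
\item $G$ is a semiabelian variety and $\Gamma\subseteq G(\Qb)$ has finite rank, so that $\Gamma^*\subseteq G(\Omega)$.
\item $\mathcal D$ is the $\Omega$-vector space of K\"ahler differentials of $\Omega$ over $\Qb$.
\item For $\gamma\in(\Gamma^*)^k$, regarded as a morphism $\Spec\Omega\to G^k$ over $\Qb$, the set of pullbacks of invariant $1$-forms on $G^k$ is $V_\gamma\subseteq\mathcal D$. It is a $\Qb$-vector space of dimension at most $k\dim G$.
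\item $V$ is the directed union of the spaces $V_\gamma$, over all $k$ and $\gamma$.
\end{itemize}
\end{notationassumption}

\begin{definition}
A set $D\subseteq\Qb$ is \emph{$\Gamma$-thin} if there is a $k$ such that every $x\in D^*$ is algebraic over $\Qb(\gamma)$ for some $\gamma\in(\Gamma^*)^k$.
\end{definition}

\begin{lemma}
\label{le:forms}
The natural map $V\otimes_{\Qb}\Omega\to\mathcal D$ is injective. If $\gamma\in(\Gamma^*)^k$ and $x\in\Omega$ is algebraic over $\Qb(\gamma)$, then $dx\in V_\gamma\otimes\Omega$.
\end{lemma}

\begin{proof}
Let $H\subseteq G^k$ be the irreducible closed subvariety over $\Qb$ with generic point $\gamma$. If $H\cap\Gamma^k$ were contained in a proper closed subset of $H$, then by {\L}o\'s's theorem this subset would contain $\gamma$. Hence $H\cap\Gamma^k$ is dense in $H$, and by Theorem \ref{thm:ML} the variety $H$ is a translate of a semiabelian subvariety.

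Consequently, the invariant forms of $G^k$ restrict on $H$ to a $\Qb$-space of dimension $\dim H$. Any basis of this space is a basis, over the field $\Qb(H)=\Qb(\gamma)$, of the differentials of that field over $\Qb$. In characteristic $0$ such a basis remains $\Omega$-linearly independent in $\mathcal D$, and its span contains $dx$ for every $x$ algebraic over $\Qb(\gamma)$. This proves the second assertion, and the injectivity on each $V_\gamma\otimes\Omega$. The first assertion follows on passing to the union.
\end{proof}

\begin{proposition}
\label{prop:notthin}
$\Z$ is not $\Gamma$-thin.
\end{proposition}

\begin{proof}
Suppose that $\Z$ is $\Gamma$-thin, with constant $k$, and put $m=k\dim G+1$. Since $\Z^m$ is Zariski dense in $\A^m$ and $\Qb$ is countable, there are $a_1,\ldots,a_m\in\Z^*$ algebraically independent over $\Qb$. The differentials $da_j$ are $\Omega$-linearly independent, and they lie in $V\otimes\Omega$ by Lemma \ref{le:forms}. Expanding them in a basis of $V$ and choosing a nonzero minor, we find $\Qb$-linear forms $\lambda_1,\ldots,\lambda_m$ on $V$ such that the matrix
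\[
u_{ij}=\lambda_i(da_j)\in\Omega
\]
is invertible. Here $\lambda_i$ is extended $\Omega$-linearly to $V\otimes\Omega$. For $f\in\Qb[X_1,\ldots,X_m]$ put
\[
y_i(f)=\lambda_i\bigl(d(f(a))\bigr)=\sum_{j=1}^m u_{ij}\frac{\partial f}{\partial X_j}(a),\qquad i=1,\ldots,m.
\]

Suppose that $f$ has coefficients in $\Z$. Then $f(a)\in\Z^*$, so $d(f(a))\in V_\gamma\otimes\Omega$ for some $\gamma\in(\Gamma^*)^k$. As $\dim V_\gamma<m$, a nontrivial $\Qb$-linear combination of the $\lambda_i$ vanishes on $V_\gamma$. Therefore
\begin{equation}
\label{eq:dep}
y_1(f),\ldots,y_m(f)\text{ are linearly dependent over }\Qb\text{ for every }f\in\Z[X_1,\ldots,X_m].
\end{equation}

All the $y_i(f)$ belong to the finitely generated algebra
\[
C=\Qb[a_j,\ u_{ij},\ \det(u_{ij})^{-1}]\subseteq\Omega.
\]
The map $\Spec C\to\A^m$ given by $a$ is dominant. So there are $\Qb$-algebra homomorphisms $p_1,\ldots,p_m\colon C\to\Qb$ such that the points $p_l(a)\in\Qb^m$ are distinct. Put
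\[
\Delta(f)=\det\bigl(p_l(y_i(f))\bigr)_{1\le i,l\le m}.
\]
The gradient of a polynomial can be prescribed at finitely many distinct points, and each matrix $(p_l(u_{ij}))_{i,j}$ is invertible. Hence some $f_0$ over $\Qb$ satisfies $p_l(y_i(f_0))=\delta_{il}$, and $\Delta(f_0)=1$.

Thus $\Delta$ is a nonzero polynomial function on the space of polynomials of degree at most $\deg f_0$. The polynomials with integer coefficients are Zariski dense in this space, so one of them has $\Delta(f)\neq0$. This contradicts \eqref{eq:dep}.
\end{proof}

The box principle, used as in Siegel's lemma, makes the proposition quantitative.

\begin{proposition}
\label{prop:count}
If $D$ is $\Gamma$-thin and $\varepsilon>0$, then $D_N=\{x\in D\cap\Z:|x|\le N\}$ has fewer than $N^\varepsilon$ elements for all large $N$.
\end{proposition}

\begin{proof}
Suppose that $\#D_N\ge N^\varepsilon$ for arbitrarily large $N$. Fix a positive integer $d$ with $\varepsilon(d+1)>1$. Given $x\in\Z$, choose such an $N$ so large that
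\[
N^{\varepsilon(d+1)}>2(d+1)N\max(1,|x|)^d+1.
\]
The right side bounds the number of values of $\sum_{j=0}^d s_jx^j$ for $s\in D_N^{d+1}$. Hence there are distinct $s,s'\in D^{d+1}$ with
\[
\sum_{j=0}^d(s_j-s'_j)x^j=0.
\]
Since $d$ does not depend on $x$, every element of $\Z^*$ is algebraic over a field generated by $2(d+1)$ elements of $D^*$. If $D$ is $\Gamma$-thin with constant $k$, then $\Z$ is $\Gamma$-thin with constant $2(d+1)k$, contrary to Proposition \ref{prop:notthin}.
\end{proof}

\section{Diophantine Sets When One Place Is Unrestricted}

We first show how an element that is not algebraic over the given points leads to a positive-dimensional variety of solutions.

\begin{lemma}
\label{le:special}
Let $R\subseteq K\subseteq\Qb$, $G$, $\Gamma$ and $Z$ be as in Definition \ref{def:gamma}. Let $M$ be a field with $K\subseteq M\subseteq K^*$ which is algebraically closed in $K^*$. Let $w\in(R^*)^n$ and $\gamma\in(\Gamma^*)^k$, represented by sequences $w^{(i)}$ and $\gamma^{(i)}$, satisfy
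\[
(w,\gamma)\in Z,\qquad \gamma\in G(M)^k,\qquad w_1\notin M.
\]
Then the locus of $w$ over $M$ has a smooth, geometrically irreducible, dense open subset $Y$ with the following property. Represent the coefficients of equations and inequations for $Y$ by sequences in $K$, and let $Y_i\subseteq\A^n$ be defined by their $i$-th terms. Then for almost all $i$:
\begin{enumerate}
\item $Y_i$ is smooth and geometrically irreducible, and contains $w^{(i)}\in R^n$;
\item the first coordinate is not constant on $Y_i$;
\item $Y_i\times\{\gamma^{(i)}\}\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $M(w)/M$ is regular, so the locus of $w$ is geometrically irreducible. The fibre of $Z$ over $\gamma$ is constructible over $M$ and contains the generic point $w$. Therefore it contains a smooth dense open subset $Y$ of the locus, defined over $M$, and $w\in Y$. The first coordinate is not constant on $Y$, because $w_1$ is transcendental over $M$.

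Smoothness, geometric irreducibility, nonconstancy of a coordinate and containment in a given constructible family are constructible conditions on the coefficients. (For irreducibility see \cite[9.7.7]{EGA}.) By {\L}o\'s's theorem they pass to almost all $i$.
\end{proof}

The next lemma is a version, for our rings, of Fehm's theorem mentioned in the introduction.

\begin{lemma}
\label{le:large}
Suppose that a place $v_0\in\calW\cup\calW_\infty$ is not in $\calS$, and put $R=R_{\calS,\calW}$. Let $Y\subseteq\A^n$ be a smooth, geometrically irreducible, locally closed subvariety over $F^{\calS}$ which contains a point $w\in R^n$ and on which the first coordinate is not constant. Then the first coordinates of the points of $Y\cap R^n$ have unbounded degree.
\end{lemma}

\begin{proof}
Choose a number field $L$ with $F\subseteq L\subseteq F^{\calS}$ over which $Y$ and $w$ are defined. Choose a finite set $\calW_0\subseteq\calW$ such that $w$ is integral away from $\calW_0$, with $v_0\in\calW_0$ if $v_0$ is finite. Choose a prime $\qq$ of $L$ not above $\calS\cup\calW_0$. Let $B$ be the complement in $\Spec O_L$ of $\qq$ and of the primes above $\calS\cup\calW_0$. Let $\Sigma$ consist of $\qq$ and the places above $\calS$. The places above $v_0$ belong neither to $B$ nor to $\Sigma$.

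Let $\overline X$ be the closure of $Y$ in $\A^n_B$, and let $X$ be the complement in $\overline X$ of the closure of $\overline X_L\setminus Y$. The scheme $\overline X$ is integral and flat over $B$, and $w$ is a section of it. So all its fibres have dimension $\dim Y$. The fibres of the removed subset have smaller dimension. Hence $X\to B$ is surjective, and $X_L=Y$.

For $v$ above $\calS$ put $N_v=L_v$. Let $U_v=Y(L_v)$ if $v$ lies above $\calW\cup\calW_\infty$, and otherwise let $U_v$ be the set of points of $Y(L_v)$ with integral coordinates. In both cases $w\in U_v$.

Now fix a prime number $d$, and let $N_\qq$ be the unramified extension of $L_\qq$ of degree $d$. Let $U_\qq$ be the set of points of $Y(N_\qq)$ which have integral coordinates and whose first coordinate is not in $L_\qq$. This set is open and Galois-invariant. To see that it is nonempty, note that every neighbourhood of the smooth point $w$ in $Y(N_\qq)$ is Zariski dense in $Y$. So there is an integral point at which the first coordinate has nonzero differential, and near that point the first coordinate is an open map to $N_\qq$. Finally, $L_\qq$ has empty interior in $N_\qq$.

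Let $L'$ and $P$ be given by Theorem \ref{thm:MB}. The places of $\calS$ split completely in $L'$, so $L'\subseteq F^{\calS}$. The point $P$ is integral above $B$, above $\qq$, and above the finite places of $\calS\setminus\calW$. Hence $P\in Y\cap R^n$. By the condition at $\qq$, its first coordinate has degree at least $d$.
\end{proof}

\begin{theorem}
\label{thm:A}
Suppose that $\calW\cup\calW_\infty\not\subseteq\calS$, and let $\Gamma\subseteq G(F^{\calS})$ have finite rank. If $D$ is $\Gamma$-Diophantine over $R=R_{\calS,\calW}$ and its elements have bounded degree, then $D$ is $\Gamma$-thin. In particular, for every $\varepsilon>0$ it contains $O(N^\varepsilon)$ rational integers of absolute value at most $N$.
\end{theorem}

\begin{proof}
Put $K=F^{\calS}$, and let $Z\subseteq\A^n\times G^k$ define $D$. Let $x\in D^*$. Then $x=w_1$ for some $w\in(R^*)^n$ and $\gamma\in(\Gamma^*)^k$ with $(w,\gamma)\in Z$. Let $M$ be the algebraic closure of $K(\gamma)$ in $K^*$.

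If $x\notin M$, Lemma \ref{le:special} provides a variety $Y_i$ that satisfies the assumptions of Lemma \ref{le:large}, and the first coordinates of all points of $Y_i\cap R^n$ lie in $D$. This contradicts the bound on the degrees. So $x$ is algebraic over $\Qb(\gamma)$, and $D$ is $\Gamma$-thin. The last assertion is Proposition \ref{prop:count}.
\end{proof}

\section{Diophantine Definitions of Rational Integers When No Place Is Unrestricted}

The argument of this section is that of \cite{Den}, \cite{Po} and \cite{Sh}. We give it in the form we need, to show that Theorem \ref{thm:A} is sharp.

For an algebraic field $K\supseteq F$ and $\alpha,\beta\in K$ with $\alpha\ne0$, write $\alpha\preceq\beta$ if
\begin{equation}
\label{eq:div}
e=1+\alpha b\quad\text{and}\quad\beta e=\alpha c\qquad\text{for some } b,c,e\in O_K.
\end{equation}

\begin{lemma}
\label{le:div}
If $\alpha\preceq\beta$, then $v(\beta)\ge v(\alpha)$ at every finite place $v$ with $v(\alpha)>0$. The converse holds for $\alpha,\beta\in F$.
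\end{lemma}

\begin{proof}
If $v(\alpha)>0$, then $v(e)=0$ in \eqref{eq:div}, which gives the first claim. For the converse, the numerator ideal $\alpha O_F\cap O_F$ of $\alpha$ is prime to the denominator ideal of $\beta/\alpha$. Choose $e\in O_F$ congruent to $1$ modulo the former and to $0$ modulo the latter.
\end{proof}

Fix a Weierstrass equation for $E$ with coordinates $\xi,\eta$, and let $z=-\xi/\eta$ be the usual parameter at the origin.

\begin{lemma}
\label{le:approx}
Let $E(F)$ be infinite, let $\alpha\in F\setminus\{0\}$ and let $r\in\Z\setminus\{0\}$. There are $P_0,P,Q\in E(F)$, at which $\xi$ and $\eta$ are finite and nonzero, such that
\[
\alpha\preceq\frac1{\xi(P_0)}\qquad\text{and}\qquad\alpha\preceq r-\frac{z(Q)}{z(P)}.
\]
\end{lemma}

\begin{proof}
The product of the groups $E(F_v)$ over the finite places with $v(\alpha)>0$ is compact. So a point of infinite order has a sequence of distinct multiples $P$ that tends to the origin at all these places. Along this sequence $1/\xi(P)\to0$ and $z(rP)/z(P)\to r$. Take $P_0=P$ far enough along the sequence and $Q=rP$, and apply Lemma \ref{le:div}.
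\end{proof}

\begin{theorem}
\label{thm:B}
Let $E(F)$ be infinite. Then $\Z$ is $E(F)$-Diophantine over $R_{\calS,\calW}$ if and only if $\calW\cup\calW_\infty\subseteq\calS$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{thm:A}. Assume that it holds, and put $K=F^{\calS}$ and $R=R_{\calS,\calW}$. Then $K$ is totally real and Galois over $F$.

Choose a totally positive $\pi\in O_F$ of order $1$ at each finite place of $\calS$. We claim that
\[
O_K=\{x\in R: y^2+y=\pi x^2\text{ for some }y\in R\}.
\]
If $x$ has a pole above $\calW\subseteq\calS$, then $\pi x^2$ has odd negative order there, which is impossible for $y^2+y$. If $x\in O_K$, then $T^2+T-\pi x^2$ splits at every place above $\calS$. This follows from Hensel's lemma at the finite places and from the sign of the discriminant at the real ones. So its roots lie in $O_K$. The claim follows, and we may let variables range over $O_K$.

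Let $D$ be the set of $x\in O_K$ for which there are $P_0,P,Q\in E(F)$, with finite nonzero coordinates, such that
\begin{equation}
\label{eq:def}
1+4x^2\preceq\frac1{\xi(P_0)}\qquad\text{and}\qquad\frac1{\xi(P_0)}\preceq x-\frac{z(Q)}{z(P)}.
\end{equation}
This set is $E(F)$-Diophantine over $R$. Two applications of Lemma \ref{le:approx} show that it contains $\Z\setminus\{0\}$.

Let $x\in D$, and put $m=1+4x^2$ and $\alpha=1/\xi(P_0)$. Let $L\subseteq K$ be a finite Galois extension of $F$ containing $x$, and let $\sigma\in\Gal(L/F)$. Since $\alpha$ and $z(Q)/z(P)$ lie in $F$, the second relation in \eqref{eq:def} also holds for $\sigma x$. So at every prime $\qq$ of $L$ dividing $m$ we have
\[
\ord_\qq(x-\sigma x)\ge\ord_\qq\alpha\ge\ord_\qq m.
\]
Thus $m$ divides $x-\sigma x$. On the other hand, in every real embedding of $L$ we have $m\geq 1$ and $\sigma m\ge1$, whence
\[
|x-\sigma x|<\tfrac12\bigl(\sqrt m+\sqrt{\sigma m}\bigr)\le\sqrt{m\cdot\sigma m}.
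\]
Multiplying over the embeddings gives $|{\mathbf N}_{L/\Q}(x-\sigma x)|<{\mathbf N}_{L/\Q}(m)$. Therefore $x=\sigma x$, and $D\subseteq O_F$.

It follows that $O_F$ is the set of combinations of a fixed integral basis with coefficients in $D-D$. Finally, $\Z$ is Diophantine over the ring of integers of the totally real number field $F$ by \cite{Den}.
\end{proof}

\section{A Field with No New Points and No Diophantine Definition of $\Z$}

\begin{notationassumption}
In this section we add the following.
\begin{itemize}
\item $E$ is an elliptic curve over $F$ satisfying Hypotheses \ref{hyp:rank} and \ref{hyp:jump}.
\item $G=E$ and $\Gamma=E(F)$.
\item An algebraic extension $L$ of $F$ is called \emph{stable} if $E(L)=\Gamma$.
\end{itemize}
\end{notationassumption}

\begin{proposition}
\label{prop:extend}
Let $K$ be stable, let $Z\subseteq\A^n$ be a closed set defined over $K$, and suppose that $D=\{w_1:w\in Z\cap O_K^n\}$ is not $\Gamma$-thin. Then every number field $L_0$ with $F\subseteq L_0\subseteq K$ has a stable finite extension $L'$ such that $Z\cap O_{L'}^n$ contains a point whose first coordinate is not in $F$.
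\end{proposition}

\begin{proof}
Since $D$ is not $\Gamma$-thin, there is a point $w\in((O_K)^*)^n$ of $Z$ such that $w_1$ is not algebraic over any $n$ points of $\Gamma^*$. Choose $\gamma\in(\Gamma^*)^k$, with $k$ maximal, such that $\gamma$ is algebraic over $K(w)$ and $K(\gamma)$ has transcendence degree $k$ over $K$. Then $0\le k\le n$. Let $M$ be the algebraic closure of $K(\gamma)$ in $K^*$, so that $w_1\notin M$. Let $Y$ and $Y_i\subseteq Z$ be given by Lemma \ref{le:special}, applied to $Z\times E^k$.

\emph{Every $M$-morphism $Y\to E$ is constant.} Indeed, the image of $w$ lies in $E(K^*)=\Gamma^*$ and is algebraic over $K(w)$. By the maximality of $k$ it is algebraic over $M$, and $w$ is a generic point of $Y$ over $M$.

Let $A$ be the Albanese variety of a smooth compactification of $Y$ over $M$. The Albanese torsor has finite order, and so it maps onto $A$ over $M$. Hence a nonzero $M$-homomorphism $A\to E$ would give a nonconstant $M$-morphism $Y\to E$. Put $\Lambda=\Hom_{\overline M}(A,E)$, and let $M'/M$ be a finite Galois extension, with group $H$, over which all of $\Lambda$ is defined. We have shown that $\Lambda^H=0$.

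\emph{For almost all $i$, every $K$-morphism $Y_i\to E$ is constant.} The data above descend to a finite extension $M_0\subseteq M$ of $K(\gamma)$. As $K$ is algebraically closed in $K^*$, the field $M_0$ is the function field of a geometrically irreducible variety $B$ over $K$. After shrinking $B$ we have:
\begin{itemize}
\item a dominant quasi-finite morphism $B\to E^k$, given by $\gamma$;
\item a family $\calY\to B$ extending $Y$, and an abelian scheme $\calA\to B$ whose fibres are the Albanese varieties of smooth compactifications of the fibres of $\calY$;
\item a finite \'etale $H$-cover $B'\to B$, giving $M'$ over $M$, over which the elements of $\Lambda$ extend to homomorphisms $\calA\to E$.
\end{itemize}
The inclusion $M_0\subseteq K^*$ is a generic point $b\in B(K^*)$. It is represented by points $b_i\in B(K)$ above $\Gamma^k$, and $\calY_{b_i}=Y_i$ for almost all $i$.

Since $b$ is generic, almost all $b_i$ avoid any given proper closed subset of $B_{\Qb}$. By Hypothesis \ref{hyp:jump}, the injective specialization map
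\[
\Lambda\otimes\Q\longrightarrow\Hom_{\Qb}(\calA_{b_i},E)\otimes\Q
\]
is therefore bijective for almost all $i$. The fibre of $B'$ over $b$ is the spectrum of $M'\otimes_MK^*$, which is a field because $M$ is algebraically closed in $K^*$. Irreducibility of a polynomial of given degree is a first-order property. So for almost all $i$ the fibre over $b_i$ is the spectrum of a field, and $\Gal(\Qb/K)$ acts on $\Lambda\otimes\Q$ through the whole group $H$. Hence $\Hom_K(\calA_{b_i},E)=0$, which proves the claim.

Fix an index $i$ for which the claim and the conclusions of Lemma \ref{le:special} hold. Choose a number field $L$ with $L_0\subseteq L\subseteq K$ over which $Y_i$ and $w^{(i)}$ are defined. Then $L$ is stable, and Hypothesis \ref{hyp:rank} applies to $Y_i$ over $L$. It gives a point $w'\in Z\cap\Zb^n$ with $w'_1\notin L$ such that $L'=L(w')$ is stable.
\end{proof}

\begin{theorem}
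\label{thm:C}
Under Hypotheses \ref{hyp:rank} and \ref{hyp:jump} there is an algebraic extension $K$ of $F$ with $E(K)=E(F)$ such that every subset of $O_F$ that is Diophantine over $O_K$ is $\Gamma$-thin. In particular, neither $\Z$ nor $O_F$ is Diophantine over $O_K$.
\end{theorem}

\begin{proof}
List the closed subsets of affine spaces over $\Qb$ as $Z_0,Z_1,\ldots$, with each one occurring infinitely often. Put $K_0=F$. Suppose that the stable number field $K_j$ has been chosen. If $K_j$ has a stable finite extension over which $Z_j$ has an integral point with first coordinate outside $F$, let $K_{j+1}$ be such an extension. Otherwise let $K_{j+1}=K_j$. The union $K$ of these fields is stable.

Let $D\subseteq O_F$ be Diophantine over $O_K$, defined by $Z_j$. If $D$ were not $\Gamma$-thin, Proposition \ref{prop:extend} with $L_0=K_j$ would show that the first case occurred at step $j$. Then $D$ would contain an element of $K_{j+1}\setminus F$, a contradiction. The last assertion follows from Proposition \ref{prop:notthin}, since a subset of a $\Gamma$-thin set is $\Gamma$-thin.
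\end{proof}

\section{Examples}
\label{sec:examples}

Let $E$ be the curve $\eta^2+\eta=\xi^3-\xi$, which is the example used in \cite{Sh}. The group $\Gamma=E(\Q)$ is infinite cyclic. By Theorem \ref{thm:B}, $\Z$ is $\Gamma$-Diophantine over the ring $\Z^{\rm tr}$ of all totally real algebraic integers. By Theorem \ref{thm:A}, it is not $\Gamma$-Diophantine over any of the following rings:
\begin{enumerate}
\item $\Zb$, or the ring of totally $p$-adic algebraic integers;
\item $\Z^{\rm tr}[1/p]$;
\item the ring of integers of the largest extension of $\Q(\sqrt2)$ in which a given one of the two real places splits completely.
\end{enumerate}
The second example explains why the results of \cite{Sh} on rings with denominators carry assumptions that control the inverted primes. The third shows that bounds at half of the archimedean places are not enough.

Theorem \ref{thm:A} also applies to $G={\mathbb G}_m$ and the group of all roots of unity. Roots of unity are central to the recent proofs of first-order undecidability for rings of abelian integers in \cite{Sp} and \cite{MRS26}, but a predicate for them does not make $\Z$ Diophantine over $\Zb$. Next take the group $2^{\Z}\subseteq{\mathbb G}_m(\Q)$. The integers that are sums of $k$ powers of $2$ form a $2^{\Z}$-Diophantine set with at least $c_k(\log N)^k$ elements up to $N$, for some $c_k>0$ and all large $N$. So the bound in Main Theorem A cannot be replaced by any fixed power of $\log N$.

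Finally, our results are specific to existential definitions. With $F=\Q$, $K=\Qb$ and $\Gamma=E(\Q)$, a nonzero $x\in\Zb$ lies in $\Z$ if and only if
\[
\forall\alpha\in\Zb\setminus\{0\}\ \ \exists P,Q\in\Gamma:\quad\alpha\preceq x-\frac{z(Q)}{z(P)}.
\]
This is the idea of \cite{Sh18}. A nonzero rational integer satisfies the formula by Lemma \ref{le:approx}, because $\alpha$ divides a positive integer $N$ and $N\preceq\beta$ implies $\alpha\preceq\beta$. Conversely, the formula makes $x$ congruent to each of its conjugates modulo every positive integer, so $x\in\Z$. Thus one universal quantifier suffices to define $\Z$ from $\Gamma$ over $\Zb$, and by Theorem \ref{thm:A} it cannot be eliminated.

\end{document}
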